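\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\K{\mathcal K}
\newcommand\Rat{\mathcal R}
\newcommand\Om{\Omega}
\newcommand\ep{\varepsilon}
\newcommand\z{\mathbf z}
\newcommand\w{\mathbf w}
\newcommand\bu{\mathbf u}
\newcommand\ba{{\bm\alpha}}
\newcommand\bb{{\bm\beta}}
\newcommand\lb{{\bm\lambda}}
\newcommand\one{\mathbf 1}
\newcommand\ov{\overline}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[A short construction of the Besov calculus]{A short construction of the analytic Besov calculus for commuting operators}
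\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batty, Gomilko, Kobos and Tomilov showed that $n$ commuting operators have a functional calculus for the analytic Besov algebra $\B^n$ exactly when they satisfy the full Gomilko--Shi--Feng condition, and that the calculus is unique and is given by an explicit integral. We give a short proof from the definitions. The integral is evaluated on rational functions, and one approximation, by Yosida's M\"obius maps, then gives the range, the multiplicativity and the uniqueness of the calculus.
\end{abstract}

\maketitle

\section{Introduction}

Let $-A$ generate a bounded $C_0$-semigroup on a complex Banach space $X$. In many cases the Hille--Phillips calculus for $A$ extends to the algebra $\B^1$ of analytic Besov functions on the right half-plane. Following work of Peller \cite{Pel} on power-bounded operators, Vitse \cite{Vit} found such an extension for bounded holomorphic semigroups. Batty, Gomilko and Tomilov \cite{BGT,BGT2} proved that it exists if and only if $A$ satisfies the resolvent condition (GSF) of Gomilko \cite{Gom} and Shi and Feng \cite{SF}, and that it is unique. Kobos \cite{Kob} treated commuting pairs. The result for $n$ commuting operators, and the algebra $\B^n$, is the main theorem of Batty, Gomilko, Kobos and Tomilov \cite[Theorem 5.4]{BGKT}. We reprove it in full as Theorem \ref{main}.

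The (GSF) condition allows $f(A)$ to be defined by a weak integral, as an operator from $X$ to $X^{**}$. The difficulty is to show that its values lie in $X$, that $f\mapsto f(A)$ is multiplicative, and that there is no other calculus. The construction in \cite{BGT}, outlined in \cite[Section 3]{BGT4}, uses Arveson's spectral subspaces and entire functions of exponential type. The argument in \cite{BGKT} is the most direct that we know of. It first develops a decomposition of $\B^n$ into $2^n$ subalgebras, a reproducing formula, the continuity of shifts, and agreement with the Hille--Phillips calculus. It then obtains multiplicativity from a threefold integral, and the range and uniqueness from a regularised, vector-valued reproducing formula.

We need none of these steps. Instead we substitute
\[
\varphi_\ep(z)=\ep+\frac{z}{1+\ep z}
\]
for each variable of $f$. This map sends the half-plane onto a relatively compact disc, so the new function is a $\B^n$-limit of rational functions, by Cauchy's formula on a polydisc. On rational functions the weak integral can be calculated directly. The chain rule provides an integrable majorant independent of $\ep$, and the theorem follows by dominated convergence. The argument is the same for every $n$, and it uses no semigroup theory.

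Several ingredients are borrowed. The maps $\varphi_\ep$ are the approximants of Yosida \cite{Yos}, shifted by $\ep$, and they take the place of the dilations $f(rz)$ on the unit disc. Passing to strong limits by means of a resolvent factor is the usual method for convergence lemmas (see \cite[Section 5.1]{Haa}). For $n=1$, the closure of the rational functions was identified in \cite{BGT2} (see \cite[Section 3]{BGT4}), and Lemma \ref{approx}(iii) is an instance of \cite[Lemma 8.1]{BGT2}. The necessity of (GSF) is proved with the test functions of \cite[Proposition 3.1, Theorem 6.1]{BGT2}, and we claim no novelty for that part. Our contribution is to base the whole construction on this one substitution.

Section \ref{s2} contains the few properties of $\B^n$ that we use, and Section \ref{s3} contains the approximation lemma. In Section \ref{s4} we prove necessity, define the calculus and evaluate it on rational functions. The theorem is deduced in Section \ref{s5}. No result from the works cited above is assumed.

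\subsection*{Preliminaries}

\noindent{\it Notation:}
We put $\C_+=\{z\in\C:\Re z>0\}$ and $I_n=\{1,\dots,n\}$. The letters $\Om$ and $S$ stand for subsets of $I_n$, and $\one_S\in\R^n$ is the indicator vector of $S$. Tuples are printed in bold, and $\z_\Om=(z_j)_{j\in\Om}$. An empty product is $1$ or the identity operator, and an integral over an empty set of variables is its integrand.

\noindent{\it Holomorphic functions:}
We write $\D_\Om=\prod_{j\in\Om}\partial/\partial z_j$. Cauchy's formula for a half-plane will be used in the following form. If $F$ is a holomorphic function from $\C_+$ to a Banach space, bounded on $\{\Re w\ge\alpha\}$, and $\Re\mu>\alpha>0$, then
\begin{equation}\label{cauchy}
\frac1{2\pi}\int_\R\frac{F(\alpha-i\beta)}{(\mu-\alpha+i\beta)^{m+1}}\,d\beta=\frac{(-1)^m}{m!}F^{(m)}(\mu),\qquad m\ge1.
\end{equation}

\noindent{\it Measures:}
For $\lambda=\alpha+i\beta\in\C_+$ we put $dV(\lambda)=\alpha\,d\beta\,d\alpha$. The product measure on $\C_+^\Om$ is $dV_\Om$.

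\noindent{\it Operators:}
Throughout, $\A=(A_1,\dots,A_n)$ is a tuple of closed, densely defined operators on $X$, with commuting resolvents and with $\sigma(A_j)\subseteq\ov{\C}_+$. We regard the algebra $L(X)$ of bounded operators as a closed subspace of $L(X,X^{**})$.

\section{The algebra $\B^n$}\label{s2}

For $f\in H^\infty(\C_+^n)$ and $\ba\in(0,\infty)^\Om$, let
\[
(H_\Om f)(\ba)=\sup\big\{|\D_\Om f(\z)|:\z\in\C_+^n,\ \Re z_j=\alpha_j\ (j\in\Om)\big\}.
\]
In particular $H_\emptyset f=\|f\|_\infty$. The space $\B^n$ consists of those $f$ for which
\[
\|f\|_{\B^n}:=\sum_{\Om\subseteq I_n}\int_{(0,\infty)^\Om}(H_\Om f)(\ba)\,d\ba<\infty.
\]
Cauchy's inequality and the product rule give
\begin{align}
(H_\Om f)(\ba)&\le\|f\|_\infty\prod_{j\in\Om}\alpha_j^{-1},\label{ci}\\
(H_\Om(fg))(\ba)&\le\sum_{S\subseteq\Om}(H_Sf)(\ba_S)\,(H_{\Om\setminus S}\,g)(\ba_{\Om\setminus S}).\label{leib}
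\end{align}
By the maximum principle for bounded functions on a half-plane, $H_\Om f$ is non-increasing in each variable. The norm is submultiplicative by \eqref{leib}. A Cauchy sequence converges uniformly, and then in norm by \eqref{ci} and Fatou's lemma. So $\B^n$ is a Banach algebra.

For $\lambda\in\C_+$, the function $r_{\lambda,j}(\z)=(z_j+\lambda)^{-1}$ has norm $2/\Re\lambda$ in $\B^n$, and so it depends continuously on $\lambda$, by the resolvent identity. Let $\Rat^n$ be the algebra generated by $1$ and all the functions $r_{\lambda,j}$, and let $\ov{\Rat^n}$ be its closure in $\B^n$. By partial fractions, $\Rat^1$ consists of all rational functions which are bounded on $\C_+$.

The following facts are in \cite[Section 2]{BGKT}. We include a proof.

\begin{lemma}\label{limits}
Every $f\in\B^n$ is uniformly continuous. For each $\Om$, the limit
\[
f_\Om(\z_\Om):=\lim_{\Re z_j\to\infty,\ j\notin\Om}f(\z)
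\]
exists uniformly in $\z_\Om$, and $|\D_\Om f_\Om(\ba+i\bb)|\le(H_\Om f)(\ba)$.
\end{lemma}

\begin{proof}
For $0\le s<t$, the monotonicity of $H_{\{j\}}f$ gives
\[
|f(\z+t\one_S)-f(\z+s\one_S)|\le\sum_{j\in S}\int_s^t(H_{\{j\}}f)(u)\,du.
\]
Taking $S=I_n$ and $s=0$ shows that $f$ is the uniform limit of the functions $f(\cdot+t\one_S)$ as $t\to0$, and these are Lipschitz by \eqref{ci}. Taking $S=I_n\setminus\Om$ shows that $f(\cdot+t\one_S)$ converges uniformly as $t\to\infty$. The limit is holomorphic, and the derivatives converge as well. Hence the limit satisfies the stated bound, and by \eqref{ci} it is independent of $\z_S$.
\end{proof}

\section{Approximation by rational functions}\label{s3}

For $\ep>0$ and $f\in\B^n$, define
\[
(Y_\ep f)(\z)=f(\varphi_\ep(z_1),\dots,\varphi_\ep(z_n)),\qquad
\varphi_\ep(z)=\ep+\frac1\ep\Big(1-\frac1{1+\ep z}\Big).
\]
The function $\varphi_\ep$ maps $\C_+$ onto the open disc with diameter $(\ep,\ep+1/\ep)$, and
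\begin{equation}\label{near}
|\varphi_\ep(z)-z|\le\ep(1+|z|^2),\qquad z\in\C_+.
\end{equation}
We also put $\rho(\z)=\prod_{j=1}^n(z_j+1)^{-1}$, so $\rho\in\Rat^n$.

\begin{lemma}\label{approx}
Let $f\in\B^n$.
\begin{enumerate}[\rm(i)]
\item $Y_\ep f\in\ov{\Rat^n}$ for every $\ep>0$.
\item For each $\Om$, there is an integrable function $M_\Om$ on $(0,\infty)^\Om$ such that $H_\Om(Y_\ep f)\le M_\Om$ for all $\ep>0$. In particular, $\sup_\ep\|Y_\ep f\|_{\B^n}<\infty$.
\item $\rho\,Y_\ep f\to\rho f$ in $\B^n$ as $\ep\to0$. In particular, $\rho f\in\ov{\Rat^n}$.
\item For each $\Om$, $\D_\Om(Y_\ep f)_\Om\to\D_\Om f_\Om$ pointwise as $\ep\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Gamma\subset\C_+$ be a circle surrounding the closure of $\varphi_\ep(\C_+)$. Then
\begin{equation}\label{poly}
(Y_\ep f)(\z)=\frac1{(2\pi i)^n}\int_{\Gamma^n}f(\bm\zeta)\prod_{j=1}^n(\zeta_j-\varphi_\ep(z_j))^{-1}\,d\bm\zeta .
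\end{equation}
Each factor in the product is a bounded rational function of one variable, so the integrand belongs to $\Rat^n$. It is continuous in $\bm\zeta$, because inversion is continuous in $\B^n$. Thus the Riemann sums lie in $\Rat^n$ and converge in $\B^n$, and their limit is $Y_\ep f$.

(ii) Let $\Re z_j=\alpha_j$ and $\theta_j=(1+\ep\alpha_j)^{-1}$ for $j\in\Om$. Since $|1+\ep z_j|^{-1}\le\theta_j$,
\[
|\varphi_\ep'(z_j)|\le\theta_j^2,\qquad \Re\varphi_\ep(z_j)\ge(1-\theta_j)/\ep=\theta_j\alpha_j .
\]
Write $\bu\ba=(u_j\alpha_j)_{j\in\Om}$. By the chain rule, the monotonicity of $H_\Om f$ and the identity $\theta_j^2=\int_0^{\theta_j}2u\,du$,
\[
(H_\Om Y_\ep f)(\ba)\le(H_\Om f)(\bm\theta\ba)\prod_{j\in\Om}\theta_j^2
\le\int_{(0,1)^\Om}(H_\Om f)(\bu\ba)\prod_{j\in\Om}(2u_j)\,d\bu=:M_\Om(\ba).
\]
Integrating first in $\ba$ gives $\int M_\Om=2^{|\Om|}\int H_\Om f<\infty$.

(iii) Let $g_\ep=\rho\,(Y_\ep f-f)$. By \eqref{near} and uniform continuity, $Y_\ep f\to f$ uniformly on bounded sets. Also $|g_\ep(\z)|\le2\|f\|_\infty/\max_j|z_j|$. So $\|g_\ep\|_\infty\to0$, and then $H_\Om g_\ep\to0$ pointwise by \eqref{ci}. By \eqref{leib},
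\[
(H_\Om g_\ep)(\ba)\le\sum_{S\subseteq\Om}(M_S+H_Sf)(\ba_S)\,(H_{\Om\setminus S}\,\rho)(\ba_{\Om\setminus S}).
\]
The right-hand side is integrable, so $\|g_\ep\|_{\B^n}\to0$ by dominated convergence.

(iv) We have $(Y_\ep f)_\Om(\z_\Om)=f(\w)$, where $w_j=\varphi_\ep(z_j)$ for $j\in\Om$ and $w_j=\ep+1/\ep$ otherwise. By Lemma \ref{limits}, $f(\w)-f_\Om(\w_\Om)\to0$ uniformly. Together with \eqref{near}, this shows that $(Y_\ep f)_\Om\to f_\Om$ locally uniformly, so the derivatives converge.
\end{proof}

\section{The $\B^n$-calculus: set-up}\label{s4}

We take the following definitions from \cite[Section 4]{BGKT}.

\begin{defn}
A \emph{$\B^n$-calculus} for $\A$ is a bounded homomorphism $\Psi$ from the algebra $\B^n$ to $L(X)$ which sends each $r_{\lambda,j}$ to $(A_j+\lambda)^{-1}$. The tuple $\A$ satisfies the \emph{full {\rm(GSF)} condition} if, for all $\Om\subseteq I_n$, $x\in X$ and $x^*\in X^*$,
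\begin{equation}\label{gsf}
\sup_{\ba\in(0,\infty)^\Om}\int_{\R^\Om}\Big|\Big\langle\prod_{j\in\Om}\alpha_j(A_j+\alpha_j-i\beta_j)^{-2}x,x^*\Big\rangle\Big|\,d\bb<\infty .
\end{equation}
\end{defn}

The left-hand side of \eqref{gsf} equals $\sup_{\ba,\psi}|\langle T_{\ba,\psi}x,x^*\rangle|$, where
\[
T_{\ba,\psi}=\int_{\R^\Om}\psi(\bb)\prod_{j\in\Om}\alpha_j(A_j+\alpha_j-i\beta_j)^{-2}\,d\bb
\]
and $\psi$ runs through the continuous functions of compact support with $|\psi|\le1$. By the uniform boundedness principle, the full (GSF) condition holds if and only if these operators are bounded in norm by a constant $\gamma$. In that case \eqref{gsf} holds with the bound $\gamma\|x\|\,\|x^*\|$.

\begin{prop}\label{nec}
If $\A$ has a $\B^n$-calculus $\Psi$, then $\A$ satisfies the full {\rm(GSF)} condition.
\end{prop}

\begin{proof}
We may suppose that $\Om\ne\emptyset$. Then $T_{\ba,\psi}=\Psi(G)$, where $G$ is the $\B^n$-valued Riemann integral
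\[
G=\int_{\R^\Om}\psi(\bb)\prod_{j\in\Om}\alpha_j\,r_{\alpha_j-i\beta_j,j}^2\,d\bb .
\]
For $a>0$ we have $\int_\R|a+i\beta|^{-2}d\beta=\pi/a$ and $\int_\R|a+i\beta|^{-3}d\beta=2/a^2$. Hence
\[
(H_SG)(\mathbf s)\le\pi^{|\Om\setminus S|}\prod_{j\in S}\frac{4\alpha_j}{(s_j+\alpha_j)^2},\qquad S\subseteq\Om,
\]
while $H_SG=0$ for other $S$. Integrating and summing gives $\|G\|_{\B^n}\le(\pi+4)^{|\Om|}$, so $\|T_{\ba,\psi}\|\le(\pi+4)^n\|\Psi\|$.
\end{proof}

For the rest of this section, assume the full (GSF) condition. Put
\[
\K_\Om(\lb)=\prod_{j\in\Om}\Big(-\frac2\pi(A_j+\ov\lambda_j)^{-2}\Big),\qquad\lb\in\C_+^\Om .
\]
For every integrable function $M\ge0$ on $(0,\infty)^\Om$, we then have
\begin{equation}\label{dom}
\int_{\C_+^\Om}|\langle\K_\Om(\lb)x,x^*\rangle|\,M(\Re\lb)\,dV_\Om(\lb)\le\gamma\|x\|\,\|x^*\|\,\|M\|_{L^1}.
\end{equation}
Taking $M=H_\Om f$ and using Lemma \ref{limits}, we see that the formula
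\begin{equation}\label{def}
\langle\Phi_\A(f)x,x^*\rangle=\sum_{\Om\subseteq I_n}\int_{\C_+^\Om}\langle\K_\Om(\lb)x,x^*\rangle\,(\D_\Om f_\Om)(\lb)\,dV_\Om(\lb)
\end{equation}
has absolutely convergent integrals, and that it defines a linear map $\Phi_\A:\B^n\to L(X,X^{**})$ of norm at most $\gamma$.

This is the map $\Phi_\A$ of \cite{BGKT}. There the formula is written with the elementary component $\sum_{S\subseteq\Om}(-1)^{|\Om\setminus S|}f_S$ in place of $f_\Om$, but $\D_\Om$ annihilates the terms with $S\ne\Om$.

\begin{lemma}\label{rat}
The restriction of $\Phi_\A$ to $\ov{\Rat^n}$ is a unital homomorphism into $L(X)$, and $\Phi_\A(r_{\lambda,j})=(A_j+\lambda)^{-1}$ for all $\lambda\in\C_+$ and $j\in I_n$.
\end{lemma}

\begin{proof}
Fix $j$, and let $R(w)=(A_j+w)^{-1}$. Apply the mean value property to $\langle R(\cdot)^2x,x^*\rangle$ on the disc with centre $w$ and radius $a/2$, where $a=\Re w>0$. By \eqref{gsf} for $\Om=\{j\}$,
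\[
\|R(w)^2\|\le\frac4{\pi a^2}\int_{a/2}^{3a/2}\frac\gamma\alpha\,d\alpha\le\frac{2\gamma}{a^2}.
\]
As $R'=-R^2$, the norm limit $P=\lim_{t\to\infty}R(w+t)$ exists. Moreover
\[
R(w)P=\lim_{t\to\infty}t^{-1}\big(R(w)-R(w+t)\big)=0,
\]
so $P=0$. Integrating $R'$ now gives $\|R(w)\|\le2\gamma/\Re w$.

Let $q(z)=(z+\nu)^{-m}$, where $\nu\in\C_+$ and $m\ge1$. We use \eqref{cauchy} with $F=R^2$ and $\mu=\nu+2\alpha$, then put $t=2\alpha$ and integrate by parts:
\begin{equation}\label{one}
\begin{split}
-\frac2\pi\int_0^\infty\alpha\int_\R R(\alpha-i\beta)^2&\,q'(\alpha+i\beta)\,d\beta\,d\alpha\\
&=4m(m+1)\int_0^\infty\alpha R(\nu+2\alpha)^{m+2}\,d\alpha\\
&=\int_0^\infty t\,\frac{d^2}{dt^2}\big(R(\nu+t)^m\big)\,dt=R(\nu)^m .
\end{split}
\end{equation}

Next let $f(\z)=\prod_{j\in S}(z_j+\nu_j)^{-m_j}$, where $\nu_j\in\C_+$ and $m_j\ge1$. Then $\D_\Om f_\Om=0$ unless $\Om=S$. By Fubini's theorem, the one remaining term of \eqref{def} can be evaluated by applying \eqref{one} in each variable, and this gives
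\[
\Phi_\A(f)=\prod_{j\in S}(A_j+\nu_j)^{-m_j}.
\]
By linearity, $\Phi_\A$ sends $q_1(z_1)\cdots q_n(z_n)$ to $q_1(A_1)\cdots q_n(A_n)$ whenever $q_j\in\Rat^1$. Here $q\mapsto q(A_j)$ is the usual rational calculus, which is multiplicative by the resolvent identity. These products span $\Rat^n$ and the resolvents commute, so $\Phi_\A$ is a unital homomorphism from $\Rat^n$ to $L(X)$. By continuity, the same is true on $\ov{\Rat^n}$.
\end{proof}

\section{The $\B^n$-calculus: existence and uniqueness}\label{s5}

It remains to let $\ep\to0$.

\begin{thm}\label{main}
The tuple $\A$ has a $\B^n$-calculus if and only if it satisfies the full {\rm(GSF)} condition. When the condition holds, the map $\Phi_\A$ in \eqref{def} is a $\B^n$-calculus for $\A$, and there is no other.
\end{thm}

\begin{proof}
Necessity is Proposition \ref{nec}. Assume the full (GSF) condition, and let $f\in\B^n$. The operator $\rho(\A)=\prod_j(A_j+1)^{-1}$ has dense range, since each factor is bounded and has dense range.

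By Lemma \ref{approx}(i)--(iii) and Lemma \ref{rat}, the operators $\Phi_\A(Y_\ep f)$ form a bounded family in $L(X)$, and
\[
\Phi_\A(Y_\ep f)\rho(\A)=\Phi_\A(\rho\,Y_\ep f)
\]
converges in norm as $\ep\to0$. Hence $\Phi_\A(Y_\ep f)$ converges strongly to an operator in $L(X)$. On the other hand, Lemma \ref{approx}(ii),(iv) and \eqref{dom} allow us to apply dominated convergence in \eqref{def}, so $\langle\Phi_\A(Y_\ep f)x,x^*\rangle\to\langle\Phi_\A(f)x,x^*\rangle$ for all $x$ and $x^*$. Therefore $\Phi_\A(f)\in L(X)$, and
\begin{equation}\label{strong}
\Phi_\A(f)x=\lim_{\ep\to0}\Phi_\A(Y_\ep f)x,\qquad x\in X.
\end{equation}

If also $g\in\B^n$, then $Y_\ep(fg)=(Y_\ep f)(Y_\ep g)$, and Lemma \ref{rat} gives
\[
\Phi_\A(Y_\ep(fg))=\Phi_\A(Y_\ep f)\,\Phi_\A(Y_\ep g).
\]
The factors are uniformly bounded, so \eqref{strong} yields $\Phi_\A(fg)=\Phi_\A(f)\Phi_\A(g)$. Since $\Phi_\A(r_{\lambda,j})=(A_j+\lambda)^{-1}$, the map $\Phi_\A$ is a $\B^n$-calculus.

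Finally, let $\Psi$ be any $\B^n$-calculus for $\A$. From $\Psi(1)\rho(\A)=\rho(\A)$ we see that $\Psi$ is unital. So $\Psi$ agrees with $\Phi_\A$ on the generators of $\Rat^n$, and hence on $\ov{\Rat^n}$. This algebra contains $\rho f$ by Lemma \ref{approx}(iii), so
\[
\Psi(f)\rho(\A)=\Psi(\rho f)=\Phi_\A(\rho f)=\Phi_\A(f)\rho(\A).
\]
As $\rho(\A)$ has dense range, $\Psi(f)=\Phi_\A(f)$.
\end{proof}

\begin{rems}
1. Applying $\Phi_\A$ to \eqref{poly} turns \eqref{strong} into
\[
\Phi_\A(f)x=\lim_{\ep\to0}f\big(\varphi_\ep(A_1),\dots,\varphi_\ep(A_n)\big)x,\qquad x\in X,
\]
where the right-hand side uses the Riesz--Dunford calculus of the bounded operators $\varphi_\ep(A_j)=\ep+A_j(1+\ep A_j)^{-1}$.

\noindent
2. Two results which preceded the earlier constructions now follow from the theorem. First, take $X=\C$ and $A_j=z_j\in\C_+$. Evaluation at $\z$ is a $\B^n$-calculus, so it is given by \eqref{def}. This is the reproducing formula for $\B^n$. Secondly, $\|r_{\lambda,j}^m\|_{\B^n}=2\lambda^{-m}$ for $\lambda>0$ and $m\ge1$. So the (GSF) condition implies that $\|(A_j+\lambda)^{-m}\|\le2\gamma\lambda^{-m}$, and by the Hille--Yosida theorem $-A_j$ generates a bounded $C_0$-semigroup. This is the generation theorem of \cite{Gom} and \cite{SF}.
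\end{rems}

\end{document}
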